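\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
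\newcommand{\wh}{\widehat}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Conductors and root numbers in quantum polynomial time]{Conductors and root numbers of automorphic $L$-functions in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cuspidal representation of $\GL_n$ over $\BQ$ with fixed archimedean component, we give a quantum algorithm that finds the conductor from the Euler factors at the good primes. Under the Ramanujan bound, its running time is polynomial in the bit size of the problem and in the inverse of the mean square of the Dirichlet coefficients. Within the same time we find the root number, if the representation is self-dual or $n=2$. We also find the Euler factor at a bad prime $p$, at a further cost polynomial in $p$. For holomorphic newforms of fixed weight at least two without complex multiplication, the polynomial bounds are unconditional.
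\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context}

Let $\pi$ be a cuspidal automorphic representation of $\GL_n$ over $\BQ$. Extending the work of E. Hecke and J. Tate, R. Godement and H. Jacquet (\cite{GJ}) proved that its completed $L$-function satisfies a functional equation
$$
\Lambda(s,\pi)=\veps(\pi)N^{\frac12-s}\Lambda(1-s,\wt\pi).
$$
By strong multiplicity one, the conductor $N$, the root number $\veps(\pi)$ and the Euler factors at the bad primes are determined by the Euler factors at the good primes. The proof gives no efficient way of finding them.

This is a standing difficulty in computational number theory. In typical examples the gamma factor is known and the good Euler factors come from counting points, while the remaining data depend on the fine structure of the bad reduction; see \cite[\S 7.1]{Coh}, \cite{Dok} and \cite{RRV}. When no local geometric method is available, one guesses the missing data and tests the functional equation numerically (\cite{Dok}, \cite{Boo}, \cite{FKL}, \cite{BS}). A single test uses about $\sqrt N$ coefficients, which is exponential in the length $\log N$ of the answer. Some information can be had more cheaply. Under the generalized Riemann hypothesis, A. Booker, G. Hiary and J. Keating (\cite{BHK}) use the explicit formula to bound the conductor of a quadratic character from below. M. Rubinstein and P. Sarnak (\cite{RS}) have announced a method that computes root numbers in subexponential time. {\it We ask whether the conductor and the root number can be found from the good Euler factors in time polynomial in $\log N$.}

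On a classical computer this would yield a polynomial time algorithm for the squarefree part of an integer (Remark \ref{rmk:main}), and none is known. On a quantum computer the case $n=1$ is understood. The coefficients are then periodic, the modulus is found by the period finding method of P. Shor (\cite{Sho}; see \cite{vDHI} for the Jacobi symbol), and the root number is a Gauss sum, which can be estimated by the algorithm of W. van Dam and G. Seroussi (\cite{vDS}). For $n\geq 2$ the coefficients are not periodic, and we know of no earlier polynomial time algorithm, classical or quantum, even for holomorphic newforms.

In this paper we give a quantum algorithm in every degree. Although the coefficients of $\pi$ have no period, its cusp forms do. A form of level $N$ is a function of a lattice and of a primitive vector in that lattice, and it depends on the vector only modulo $N$. The expansion of I. Piatetski-Shapiro and J. Shalika (\cite{PS}, \cite{Sha}) builds this function from the coefficients by $n-1$ abelian Fourier transforms. As in the constructions of V. Drinfeld and G. Laumon over function fields (\cite{Dri}, \cite{Lau}), each transform exchanges a section of a bundle with an extension class. We show that each step is an isometry with an efficient quantum circuit. Period finding in the primitive vector then reveals $N$.

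\subsection{Organization of the paper}

In Section \ref{sec:forms} we construct cusp forms in $\pi$ whose Fourier coefficients involve only the known Euler factors. We compute their projections to the newform, and express the root number as a pairing of newforms.

In Section \ref{sec:isometry} we restrict these forms to a region where the lattice is very dense. We write the Fourier--Whittaker expansion on that region as a composition of elementary isometries, applied to an explicit function. In Section \ref{sec:circuit} we discretize the real variables and turn this composition into a quantum circuit.

Section \ref{sec:conductor} contains the algorithm for the conductor. Its main point is an exact formula for the distribution of the orders of the Fourier modes of a cusp form in the vector variable. Once $N$ is known the newform itself can be prepared, and in Section \ref{sec:root} we obtain the bad Euler factors and the root number as inner products.

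\subsection{Statement of the results}\label{subsec:results}

Fix $n\geq 2$ and an irreducible unitary generic representation $\pi_\infty$ of $\GL_n(\BR)$ on which the positive scalars act trivially. Let $\pi$ be a cuspidal representation of $\GL_n(\BA_\BQ)$ with this archimedean component and with conductor $N$. Write
$$
L(s,\pi)=\prod_p\prod_{i=1}^n\big(1-\alpha_i(p)p^{-s}\big)^{-1}=\sum_{m\geq1}\lambda(m)m^{-s},
$$
where some $\alpha_i(p)$ vanish if $p\mid N$. Throughout the paper we assume the Ramanujan bound
\begin{equation}\label{eq:ram}
|\alpha_i(p)|\leq 1\qquad\text{for all $i$ and $p$.}
\end{equation}
We measure the mean square of the coefficients by
$$
\mathfrak r(\pi)=\limsup_{s\to1^+}\,(s-1)\sum_{m\geq1}|\lambda(m)|^2m^{-s}.
$$

The input of our algorithms consists of the following.
\begin{itemize}
\item Positive integers $M,Q,R$ with $N\leq Q$ and $\mathfrak r(\pi)\geq 1/R$.
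\item An oracle which, given a prime $p\nmid M$ and a precision $b$, returns the coefficients of $\prod_i(1-\alpha_i(p)x)$ to within $2^{-b}$. A query costs $b+\log p$ units of time and may be made in superposition.
\end{itemize}
Any deterministic polynomial time program for these Euler factors provides such an oracle. We assume no relation between $M$ and $N$. If $M=1$, all Euler factors are available, but we are not told which primes are bad. If every bad prime divides $M$, only good Euler factors are available. Put
$$
\CL=R\log(3QM).
$$
All algorithms below succeed with probability at least $2/3$, and may depend on $n$ and $\pi_\infty$.

\begin{thm}\label{thm:conductor}
There is a quantum algorithm that computes $N$ in time $\CL^{O(1)}$.
\end{thm}

\begin{thm}\label{thm:root}
For every fixed $\eta>0$, there is a quantum algorithm that computes $\veps(\pi)^{n-1}$ to within $\eta$ in time $\CL^{O(1)}$.
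\end{thm}

For $n=2$ this is the root number. If $\pi$ is self-dual and $n$ is even, then $\veps(\pi)^{n-1}=\veps(\pi)=\pm1$ is found exactly. If $\pi$ is self-dual and $n$ is odd, then $\pi$ is orthogonal and $\veps(\pi)=1$ by \cite{Lap}. So the sign of the functional equation is obtained for every self-dual $\pi$.

\begin{thm}\label{thm:euler}
There is a quantum algorithm that, given a prime $p\mid M$ and $0<\eta<1$, computes the coefficients of $\prod_i(1-\alpha_i(p)x)$ to within $\eta$ in time $(\CL p/\eta)^{O(1)}$.
\end{thm}

For a holomorphic newform of weight $k\geq2$, \eqref{eq:ram} is the theorem of P. Deligne (\cite{Del}). If the form does not have complex multiplication, then $L(1,\mathrm{Ad}\,\pi)\gg_k1/\log 3N$ by \cite{HL} and its appendix. Away from $N$, the series $\sum|\lambda(m)|^2m^{-s}$ agrees with $\zeta(s)L(s,\mathrm{Ad}\,\pi)/\zeta(2s)$, so $\mathfrak r(\pi)\gg_k(\log 3N)^{-2}$. This gives the following unconditional statement.

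\begin{cor}
Fix $k\geq2$. Let $f$ be a newform of weight $k$, of level at most $Q$ and of any nebentypus, without complex multiplication. Given its Euler factors at the primes not dividing $M$, a quantum computer finds its level, and its root number to any fixed accuracy, in time polynomial in $\log(3QM)$.
\end{cor}

\begin{rmk}\label{rmk:main}
\begin{enumerate}
\item Suppose that $\pi$ is tempered and that $L(s,\pi\times\wt\pi)$ satisfies the Riemann hypothesis. Littlewood's classical argument then gives $\mathfrak r(\pi)\gg1/\log3N$. Under the standard conjectures, Theorems \ref{thm:conductor} and \ref{thm:root} therefore give time polynomial in $\log(3QM)$ for all cuspidal $\pi$.
\item Let $E$ be an elliptic curve of conductor $11$, and let $D\equiv1\pmod 4$ be a positive integer prime to $11$. The Euler factors of the quadratic twist $E_D$ at $p\nmid 11D$ can be computed in classical polynomial time (\cite{Sch}). Its conductor is $11D_0^2$, where $D_0$ is the squarefree part of $D$. A classical version of the corollary would thus compute $D_0$.
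\end{enumerate}
\end{rmk}

\subsection{Notation and conventions}

Implied constants, and constants denoted by $c$ or $C$, depend only on $n$ and $\pi_\infty$. Inner products are linear in the first variable.

We embed $\GL_j$ in the upper left corner of $\GL_n$. Let $\ee_j$ be the row vector $(0,\ldots,0,1)$ of length $j$. Let $U_j\subset\GL_j$ be the upper unipotent subgroup, and let $P_j$ be the subgroup of matrices with last row $\ee_j$. We write $\delta_B$ for the modulus character of the upper Borel subgroup of $\GL_n$. Put $K=\GL_n(\wh\BZ)$ and
$$
K_1(D)=\{k\in K\mid \ee_nk\equiv \ee_n \bmod D\},\qquad \Gamma_1(D)=\GL_n(\BZ)\cap K_1(D).
$$
We denote by $\Pi_D$ the orthogonal projection onto the $K_1(D)$-fixed vectors. Let $\psi$ be the character of $\BQ\backslash\BA_\BQ$ with $\psi_\infty(x)=\exp(2\pi ix)$, unramified at all primes. Whittaker models are taken with respect to $u\mapsto\psi(\sum_i u_{i,i+1})$. Norms of cusp forms refer to the invariant probability measure on $\GL_n(\BQ)\BR_{>0}\backslash\GL_n(\BA_\BQ)$.

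A matrix $g\in\GL_j(\BR)$ is \emph{reduced} if its rows $g_1,\ldots,g_j$ form a Minkowski reduced basis and $g_{11}\geq0$. Up to their boundary, the reduced matrices form a fundamental domain for $\GL_j(\BZ)\backslash\GL_j(\BR)$, defined by finitely many inequalities of degree at most two. They satisfy
$$
\|g_1\|\leq\cdots\leq\|g_j\|,\qquad \prod_i\|g_i\|\asymp|\det g|.
$$
In fixed dimension, a rational matrix can be reduced in polynomial time (\cite{Hel}).

A circuit \emph{produces} a vector $\Phi$, of norm at most one, if it sends the zero state to $\ket0\otimes\Phi+\ket1\otimes\Phi'$ for some $\Phi'$. Measuring the first qubit then yields the state $\Phi/\|\Phi\|$ with probability $\|\Phi\|^2$. The inner product of two produced vectors can be estimated to within $\eta$ by $O(\eta^{-2})$ Hadamard tests. We freely use the following subroutines, all of which run coherently in polynomial time with exponentially small error: factoring (\cite{Sho}), the Fourier transform on $\BZ/\ell\BZ$ for any $\ell$ (\cite{HH}), uniform superposition over an interval, and rotation of a qubit through a computed angle.

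\section{Cusp forms attached to the known Euler factors}\label{sec:forms}

In this section we recall the theory of newvectors and use it to construct the cusp forms that the algorithm prepares.

\subsection{Newvectors}

Fix a prime $p$ and let $p^f$ be the exact power of $p$ dividing $N$. A Whittaker function of $\pi_p$ is determined by its restriction to $\GL_{n-1}(\BQ_p)$, and the $L^2$ product on $U_{n-1}(\BQ_p)\backslash\GL_{n-1}(\BQ_p)$ is an invariant inner product (\cite{Ber}).

Suppose that $W$ is fixed by $\GL_{n-1}(\BZ_p)$. For $\mu=(\mu_1\geq\cdots\geq\mu_{n-1})\in\BZ^{n-1}$ put $p^\mu=\diag(p^{\mu_1},\ldots,p^{\mu_{n-1}},1)$ and $W[\mu]=\delta_B(p^\mu)^{-1/2}W(p^\mu)$. Then
\begin{equation}\label{eq:localproduct}
\langle W,W'\rangle=\sum_\mu W[\mu]\overline{W'[\mu]}\,p^{-\mu_1-\cdots-\mu_{n-1}},
\end{equation}
and $W$ is determined by the formal series
$$
\CZ(W)=\sum_\mu W[\mu]\,s_\mu(x_1,\ldots,x_{n-1}),
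$$
where $s_\mu$ is the Schur function. We use the following facts.
\begin{enumerate}
\item The space of vectors of $\pi_p$ fixed by $K_1(p^k)$ is zero for $k<f$, and is a line for $k=f$ (\cite{JPSS81}, \cite{J12}, \cite{Mat}).
\item This line is spanned by a function $W_p^\new$ with $W^\new_p[\mu]=s_\mu(\alpha_1(p),\ldots,\alpha_n(p))$ if $\mu_{n-1}\geq0$, and $W^\new_p[\mu]=0$ otherwise (\cite{Shi}, \cite{Mat}, \cite{Miy}). By the Cauchy identity, $\CZ(W_p^\new)=\prod_{i,j}(1-\alpha_i(p)x_j)^{-1}$.
\item The spherical Hecke algebra of $\GL_{n-1}(\BQ_p)$ acts on $\CZ(W)$ by multiplication, through a Satake isomorphism onto the symmetric Laurent polynomials (\cite{JPSS81}, \cite{Ree}).
\end{enumerate}

The next lemma is an instance of the theory of oldforms of M. Reeder (\cite{Ree}).

\begin{lem}\label{lem:depleted}
For $0\leq k\leq n$, there is a Whittaker function $W_p^{(k)}$ of $\pi_p$, fixed by $K_1(p^{f+4n})$, such that $W_p^{(k)}[\mu]$ equals $1$ for $\mu=(k,0,\ldots,0)$ and vanishes for all other $\mu$.
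\end{lem}

\begin{proof}
Apply to $W_p^\new$ the Hecke operator corresponding to $s_{(k,0,\ldots,0)}(x)\prod_{i,j}(1-\alpha_i(p)x_j)$. The result $W$ has the required values. The polynomial has degree at most $2n$ in each variable, so the operator is supported on matrices $y$ for which $p^{2n}y$ and $p^{2n}y^{-1}$ are integral. Hence $W$ is fixed by the principal congruence subgroup of level $p^{f+4n}$. Since $W[\mu]=0$ when $\mu_{n-1}<0$, the restriction of $W$ to $\GL_{n-1}(\BQ_p)$ is unchanged when $W$ is translated by $P_n(\BZ_p)$. So $W$ is fixed by $P_n(\BZ_p)$. These two groups generate the $p$-component of $K_1(p^{f+4n})$.
\end{proof}

At any place, put $\wt W(g)=W(w_0\,{}^tg^{-1})$, where $w_0$ is the antidiagonal permutation matrix. Both $\wt W$ and $\overline W$ lie in the $\psi^{-1}$-Whittaker model of the contragredient. Put
$$
t_N=\diag(N^{-1},\ldots,N^{-1},1).
$$
The following consequence of the local functional equation goes back to \cite{JPSS81}.

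\begin{lem}\label{lem:localdual}
We have $\wt W_p^\new(gt_N)=\veps(\tfrac12,\pi_p,\psi_p)^{n-1}\,\overline{W_p^\new(g)}$.
\end{lem}

\begin{proof}
The zeta integral of $W$ against the unramified representation of $\GL_{n-1}(\BQ_p)$ with Satake parameter $x$ is $\CZ(W)(p^{-s}x)$. For $W_p^\new$ and for its conjugate this is the $L$-factor. The functional equation \cite[Thm.~2.7]{JPSS83} at $s=1/2$ therefore reads
$$
\CZ(\wt W_p^\new)(p^{-1/2}x)=\veps(\tfrac12,\pi_p,\psi_p)^{n-1}(x_1\cdots x_{n-1})^{-f}\,\CZ\big(\overline{W_p^\new}\big)(p^{-1/2}x).
$$
Right translation by $t_N$ preserves invariance under $\GL_{n-1}(\BZ_p)$ and multiplies the left side by $(x_1\cdots x_{n-1})^f$. Since $\CZ$ is injective, the lemma follows.
\end{proof}

\subsection{Archimedean vectors}\label{subsec:arch}

A smooth Whittaker function of $\pi_\infty$ is again determined by its restriction to $\GL_{n-1}(\BR)$, and the $L^2$ product on $U_{n-1}(\BR)\backslash\GL_{n-1}(\BR)$ is an invariant inner product (\cite{JS}, \cite{Bar}). Together with the majorization of Whittaker functions in \cite[\S3]{J09}, this shows that for a large constant $s_0$ the integral
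\begin{equation}\label{eq:seminorm}
\int_{U_{n-1}(\BR)\backslash\GL_{n-1}(\BR)}|W(y)|^2\big(1+|\det y|^{s_0}\big)\ud^*y
\end{equation}
is the square of a continuous seminorm on the Whittaker model. On the lower triangular matrices, the invariant measure is $\ud^*y=\prod_i|y_{ii}|^{i-1}|\det y|^{1-n}\ud y$, where $\ud y$ is Lebesgue measure.

By \cite[Prop.~5]{J10}, every smooth $\psi$-equivariant function on $\GL_{n-1}(\BR)$ with compact support modulo $U_{n-1}(\BR)$ is the restriction of a Whittaker function of $\pi_\infty$. Take a compact box with rational endpoints consisting of invertible lower triangular matrices, and a product $w\geq0$ of standard smooth bump functions supported on it. We obtain a Whittaker function with $W(y)=w(y)$ for all lower triangular $y\in\GL_{n-1}(\BR)$. We call it a \emph{bump vector}.

Fix a bump vector $W_\infty$, and let $W_\infty''$ be the complex conjugate of $\wt W_\infty$. This is a nonzero Whittaker function of $\pi_\infty$, so it is nonzero at some lower triangular $y_0\in\GL_{n-1}(\BR)$. Fix a second bump vector $W'_\infty$, supported so close to $y_0$ that
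$$
\beta=\langle W'_\infty,W''_\infty\rangle/\|W_\infty\|^2\neq0.
$$
These choices depend only on $\pi_\infty$. The vector $W'_\infty$ is needed only for the root number. Every construction made below with $W_\infty$ applies equally to $W'_\infty$.

\subsection{The global forms}

For $m=(m_1,\ldots,m_{n-1})\in\BZ_{>0}^{n-1}$ put
$$
a_j=m_j\cdots m_{n-1},\qquad a(m)=\diag(a_1,\ldots,a_{n-1},1),\qquad |m|=\det a(m)=\prod_jm_j^j.
$$
Let $A(m)=\prod_pW_p^\new[\mu(p)]$, where $\mu(p)_j$ is the $p$-adic valuation of $a_j$. In particular $A(m_1,1,\ldots,1)=\lambda(m_1)$.

Let $d$ be either $1$ or a prime power $p^k$ with $p\mid M$ and $k\leq n$. Put $A_d(m)=A(m_1/d,m_2,\ldots,m_{n-1})$ if $d\mid m_1$ and $(m_1/d)m_2\cdots m_{n-1}$ is prime to $M$, and put $A_d(m)=0$ otherwise. These numbers involve only the Euler factors that the oracle supplies. By \eqref{eq:ram} and the Weyl dimension formula, $|A_d(m)|\leq\prod_j\tau(m_j)^{n^2}$, where $\tau$ is the divisor function. Hence
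\begin{equation}\label{eq:moments}
\sum_{|m|\leq x}\frac{1+|A_d(m)|^4}{|m|}\ll(\log(2+x))^{C}.
\end{equation}

Let $\vphi^\new\in\pi$ be the cusp form with Whittaker function $W_\infty\prod_pW_p^\new$. Let $\vphi_d$ be obtained from it by replacing $W_p^\new$ with $W_p^{(\mathrm{ord}_p d)}$ for every $p\mid M$. A cusp form is the sum of the translates of its Whittaker function over $U_{n-1}(\BQ)\backslash\GL_{n-1}(\BQ)$ (\cite{PS}, \cite{Sha}). Each coset is uniquely the product of a positive diagonal matrix and an element of $U_{n-1}(\BZ)\backslash\GL_{n-1}(\BZ)$. So for $g\in\GL_n(\BR)$ we have
\begin{equation}\label{eq:expansion}
\vphi_d(g)=\sum_mA_d(m)\,\delta_B(a(m))^{-1/2}\sum_{\gamma\in U_{n-1}(\BZ)\backslash\GL_{n-1}(\BZ)}W_\infty(a(m)\gamma g),
\end{equation}
where now $\delta_B(a(m))=\prod_ja_j^{n+1-2j}$ is taken at the real place. Put
$$
N_1=NM^{4n},\qquad \kappa=\prod_{p\mid M}\|W_p^\new\|^{-2}.
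$$

\begin{pro}\label{pro:forms}
The following statements hold.
\begin{enumerate}
\item The form $\vphi_d$ is fixed by $K_1(N_1)$, and $\Pi_D\vphi_d=0$ unless $N\mid D$.
\item We have $\Pi_N\vphi_d=\kappa\,d^{-1}\overline{\lambda(d)}\,\vphi^\new$ and $\|\vphi_d\|^2=\kappa\,d^{-1}\|\vphi^\new\|^2$.
\item We have $\kappa\gg1/\log3M$ and $\|\vphi_1\|^2\gg1/\CL$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) follows from Lemma \ref{lem:depleted} and the theory of newvectors. The inner product on $\pi$ is proportional to the product of the local ones. By \eqref{eq:localproduct},
$$
\langle W_p^{(k)},W_p^\new\rangle=p^{-k}\overline{\lambda(p^k)},\qquad\|W_p^{(k)}\|^2=p^{-k},
$$
which gives (2).

By \eqref{eq:ram} and the Cauchy identity, $\|W_p^\new\|^2\leq(1-1/p)^{-n^2}$, and the bound for $\kappa$ follows. The Rankin--Selberg formula for the Petersson norm (\cite[\S4]{JS}, \cite[\S4]{LM}) states that
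$$
\|\vphi^\new\|^2=c_n\|W_\infty\|^2\lim_{s\to1^+}(s-1)\sum_m|A(m)|^2|m|^{-s},
$$
where $c_n>0$ depends only on $n$. Keeping the terms $m=(m_1,1,\ldots,1)$, we get $\|\vphi^\new\|^2\gg\mathfrak r(\pi)\geq1/R$. The last assertion now follows from (2).
\end{proof}

\subsection{The root number as a pairing}

For $g\in\GL_n(\BR)$, let $\sigma(g)$ be the positive multiple of $t_N\,{}^tg^{-1}$ with $|\det\sigma(g)|=|\det g|$. The map $\sigma$ is an involution. It preserves Haar measure and $|\det|$, hence also Lebesgue measure. Since $\gamma\mapsto t_N\,{}^t\gamma^{-1}t_N^{-1}$ preserves $\Gamma_1(N)$, the involution descends to $\Gamma_1(N)\backslash\GL_n(\BR)$.

Let $\vphi'^{\,\new}$ and $\vphi''^{\,\new}$ be the newforms with archimedean components $W'_\infty$ and $W''_\infty$. Put $\veps_{\rm fin}=\prod_p\veps(\frac12,\pi_p,\psi_p)$.

\begin{pro}\label{pro:pairing}
With respect to the invariant probability measure, we have
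$$
\int_{\Gamma_1(N)\BR_{>0}\backslash\GL_n(\BR)}\vphi^\new(\sigma(g))\,\vphi'^{\,\new}(g)\ud g=\veps_{\rm fin}^{\,n-1}\,\beta\,\|\vphi^\new\|^2.
$$
\end{pro}

\begin{proof}
If a cusp form $\vphi$ has Whittaker function $W$, then $g\mapsto\vphi({}^tg^{-1})$ has $\psi^{-1}$-Whittaker function $\wt W$. Regard $t_N$ as a finite adelic matrix. Comparing Whittaker functions by means of Lemma \ref{lem:localdual}, we obtain
$$
\vphi^\new\big({}^t(gt_N)^{-1}\big)=\veps_{\rm fin}^{\,n-1}\,\overline{\vphi''^{\,\new}(g)}.
$$
For real $g$ the left side equals $\vphi^\new(\sigma(g))$, by left invariance under the rational matrix $t_N$. So the integral is $\veps_{\rm fin}^{\,n-1}\langle\vphi'^{\,\new},\vphi''^{\,\new}\rangle$, and this inner product is $\beta\|\vphi^\new\|^2$.
\end{proof}

\subsection{Mass in the cusp}

We shall discard lattices that are very unbalanced. The following estimate allows us to do so uniformly in the level.

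\begin{lem}\label{lem:cusp}
Let $Y\geq2$. The points $gk$, with $k\in K$ and with $g$ a reduced matrix satisfying $\|g_n\|>Y\|g_1\|$, contribute $O(N_1^2Y^{-2/(n-1)}\|\vphi_d\|^2)$ to $\|\vphi_d\|^2$.
\end{lem}

\begin{proof}
Write $g=uho$, where $u$ is lower unipotent and bounded, $h=\diag(h_1,\ldots,h_n)$ with $h_j\asymp\|g_j\|$, and $o$ is orthogonal. For some $i$ we have $h_{i+1}/h_i\gg Y^{1/(n-1)}$. Let $V$ be the abelian unipotent radical of the lower parabolic subgroup of type $(i,n-i)$.

The function $x\mapsto\vphi_d(xgk)$ on $V(\BR)$ is periodic under $V(N_1\BZ)$, and has mean zero by cuspidality. A partial derivative in $x$ is a right derivative along $\mathrm{Ad}(g^{-1})E$, where $E$ is an elementary matrix in the Lie algebra of $V$. This element has size $O(h_i/h_{i+1})$. By Wirtinger's inequality, the mean of $|\vphi_d(xgk)|^2$ over a period is at most $O(N_1^2Y^{-2/(n-1)})$ times the mean of $\sum_E|E\vphi_d(xgk)|^2$, where $E$ now runs over a basis of $\mathfrak{gl}_n$ acting on the right.

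After integration over $k\in K$, both functions are periodic under $V(\BZ)$, so the inequality holds over unit cubes. Integrate it over the relevant part of a Siegel set, which covers the quotient a bounded number of times. It remains to observe that $\|E\vphi_d\|/\|\vphi_d\|$ depends only on $W_\infty$.
\end{proof}

\section{The Fourier--Whittaker expansion as an isometry}\label{sec:isometry}

In this section we factor the expansion \eqref{eq:expansion} into changes of variables and Fourier series. Let $T$ be a large integer, to be chosen later, and put
$$
Y=2^T,\qquad X=Y^{4n},\qquad \CV=Y^{-n}X^{1-n}.
$$
Here spaces of real matrices carry Lebesgue measure in the entries, and sets of integers carry counting measure.

\subsection{A window}

For $g\in\GL_n(\BR)$ with last row $v$, let $\chi(g)=1$ if
$$
\|v-\ee_n\|_\infty\leq1/Y\quad\text{and}\quad1/X\leq|\det g|\leq2/X,
$$
and let $\chi(g)=0$ otherwise. The function $\chi$ is left invariant under $P_n(\BZ)$ and $U_n(\BR)$. On its support we write $g=p(g)k(v)$, where $p(g)\in P_n(\BR)$ and $k(v)$ is the identity matrix with its last row replaced by $v$.

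Given numbers $B(m)$ and a family $W_v$ of Whittaker functions of $\pi_\infty$, put
\begin{equation}\label{eq:Psi}
\Psi_m(g)=B(m)\,\delta_B(a(m))^{-1/2}\,W_v\big(a(m)p(g)\big)\,\chi(g).
\end{equation}
For $u\in U_n(\BR)$ we have
\begin{equation}\label{eq:equivariance}
\Psi_m(ug)=\psi_\infty\Big(\sum_im_iu_{i,i+1}\Big)\Psi_m(g).
\end{equation}
We use this construction in two cases. In the first, $B=A_d$, and for each $v$ the sums below are parts of the absolutely convergent expansion of a cusp form. In the second, $W_v=W_\infty$ for all $v$, and the sums are locally finite.

\subsection{The recursion}

For $1\leq j\leq n$, let $\CM_j$ be the set of matrices in $\GL_n(\BR)$ whose entries above the diagonal vanish in the columns $j+1,\ldots,n$. Thus $\CM_1$ consists of the lower triangular matrices and $\CM_n=\GL_n(\BR)$. The group $\GL_j(\BZ)$ acts on $\CM_j$ on the left. A fundamental domain is the set $\CM_j^{\rm red}$ of matrices whose upper left $j\times j$ block is reduced. Put
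$$
F_j(g;m_j,\ldots,m_{n-1})=\prod_{i>j}|g_{ii}|^{\frac{i-1}2}\sum_{m_1,\ldots,m_{j-1}}\ \sum_{\gamma\in U_j(\BZ)\backslash P_j(\BZ)}\Psi_m(\gamma g).
$$
This is a function on $(P_j(\BZ)\backslash\CM_j)\times\BZ_{>0}^{n-j}$. The function $F_1$ involves no summation. If $B=A_d$ and $W_v$ is the right translate of $W_\infty$ by $k(v)$, then $F_n=\vphi_d\chi$ by \eqref{eq:expansion}.

For a column vector $x\in\BR^j$, let $u(x)\in U_{j+1}(\BR)$ be the identity matrix with $x$ inserted above the diagonal in column $j+1$.

\begin{pro}\label{pro:recursion}
For $1\leq j<n$, the function $F_{j+1}$ is obtained from $F_j$ by the following three isometries of $L^2$-spaces, which leave the variables $m_{j+1},\ldots,m_{n-1}$ untouched.
\begin{enumerate}
\item Transport along the measure preserving bijection
$$
(P_j(\BZ)\backslash\CM_j)\times\BZ_{>0}\to\CM_j^{\rm red}\times(\BZ^j\setminus\{0\}),\qquad(\gamma g,m_j)\mapsto(g,m_j\ee_j\gamma).
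$$
\item The Fourier series which sends $F(g,\xi)$ to
$$
\Delta^{-j/2}\sum_\xi F(g,\xi)\,\psi_\infty(\xi z/\Delta),\qquad \Delta=|g_{j+1,j+1}|,\quad z\in[0,\Delta)^j.
$$
\item Transport along the measure preserving bijection $(g,z)\mapsto u(z/\Delta)g$ onto a fundamental domain for $P_{j+1}(\BZ)\backslash\CM_{j+1}$.
\end{enumerate}
The bijections are understood up to null sets.
\end{pro}

\begin{proof}
The map $\gamma\mapsto\ee_j\gamma$ identifies $P_j(\BZ)\backslash\GL_j(\BZ)$ with the primitive vectors of $\BZ^j$. So (1) is a bijection, and it preserves measure because $\det\gamma=\pm1$. The map (2) is an isometry by Parseval's identity. In (3), the new entries in column $j+1$ are $\pm z$, and the upper left block is translated by a function of the other variables. So (3) preserves measure. Its image is a fundamental domain because $P_{j+1}(\BZ)=\BZ^j\rtimes\GL_j(\BZ)$.

For $\gamma\in\GL_j(\BZ)$ we have $\gamma u(x)=u(\gamma x)\gamma$. Hence \eqref{eq:equivariance} gives
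$$
\Psi_m(\gamma u(x)g)=\psi_\infty(m_j\ee_j\gamma x)\,\Psi_m(\gamma g).
$$
The sum defining $F_{j+1}(u(x)g)$ runs over $U_{j+1}(\BZ)\backslash P_{j+1}(\BZ)=U_j(\BZ)\backslash\GL_j(\BZ)$. Sum first over $m_1,\ldots,m_{j-1}$ and $U_j(\BZ)\backslash P_j(\BZ)$. We obtain
$$
F_{j+1}(u(x)g)=\Delta^{-j/2}\sum_{m_j}\ \sum_{\gamma\in P_j(\BZ)\backslash\GL_j(\BZ)}F_j(\gamma g;m_j)\,\psi_\infty(m_j\ee_j\gamma x),
$$
which is the composition of (1), (2) and (3).
\end{proof}

\subsection{An explicit approximation}

The algorithm cannot use the translates of $W_\infty$, which are not explicit, and it cannot use very large coefficients. We show that neither matters.

Let $C_1$ be a large constant. Let $A^\flat(m)$ be obtained from $A_d(m)$ by taking an approximation with error at most $1/Y$, and replacing it by zero if its absolute value exceeds $T^{C_1}$. Let $F^\flat_j$ be the functions attached to $B=A^\flat$ and to the constant family $W_v=W_\infty$.

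\begin{pro}\label{pro:approx}
In $L^2(P_n(\BZ)\backslash\GL_n(\BR))$ we have $\|F_n^\flat-\vphi_d\chi\|\ll\CV^{1/2}/T$.
\end{pro}

\begin{proof}
We first bound $\|F_n\|=\|F_1\|$ for general $B$ and $W_v$. For $b\in\CM_1$ with last row $v$, the matrix $y=a(m)p(b)$ is a lower triangular element of $\GL_{n-1}(\BR)$. We have $\ud b=\prod_ia_i^{-i}\ud y\ud v$, and $b_{ii}=y_{ii}/a_i$ for $i<n$. The powers of $a_i$ that occur in $|F_1|^2\ud b$ combine to
\begin{equation}\label{eq:powers}
\prod_ia_i^{-(n+1-2i)-(i-1)-i}=|m|^{-n}.
\end{equation}
On the support of $\chi$ we have $|m|\asymp X|\det y|$, so that $|m|^{-n}\asymp|m|^{-1}X^{1-n}|\det y|^{1-n}$. The variable $v$ ranges over a set of volume $O(Y^{-n})$. Therefore
\begin{equation}\label{eq:norm}
\|F_n\|^2\ll\CV\,\sup_v\int|W_v(y)|^2\sum_{|m|\asymp X|\det y|}\frac{|B(m)|^2}{|m|}\ud^*y.
\end{equation}

Take first $B=A_d$, and let $W_v$ be the difference between $W_\infty$ and its translate by $k(v)$. By \eqref{eq:moments}, the inner sum is $O(T^C(1+|\det y|^{s_0}))$. As $W_\infty$ is a smooth vector, the integral \eqref{eq:seminorm} for $W_v$ is $O(Y^{-2})$. So passing to the constant family changes $F_n$ by $O(\CV^{1/2}T^C/Y)$.

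Take next $W_v=W_\infty$ and $B=A^\flat-A_d$. Then $|\det y|\asymp1$ and
$$
|B(m)|\leq Y^{-1}+2T^{-C_1}|A_d(m)|^2.
$$
By \eqref{eq:moments}, the right side of \eqref{eq:norm} is $O(\CV T^C(Y^{-2}+T^{-2C_1}))$. The proposition follows once $C_1$ is large enough.
\end{proof}

\section{A quantum circuit for the cusp form}\label{sec:circuit}

In this section we implement Proposition \ref{pro:recursion}. All our functions vary on a scale $Y^{-O(1)}$, so $O(T)$ bits for each real variable are enough, and crude estimates suffice.

\subsection{Tame functions}

We work on spaces $\BZ^a\times\BR^k$ with $a,k=O(1)$. A system of \emph{walls} consists, for each value of the integer variables, of $Y^{O(1)}$ real algebraic hypersurfaces of degree $O(1)$ in $\BR^k$.

\begin{defin}
A function is \emph{tame} if it is supported in a ball of radius $Y^{O(1)}$, is bounded by $Y^{O(1)}$, and is continuously differentiable with gradient at most $Y^{O(1)}$ away from a system of walls.

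A map is \emph{tame} if its domain and image lie in balls of radius $Y^{O(1)}$, and if there is a system of walls, containing the boundary of the domain, away from which the following holds. The integer part of the map is locally constant. The real part has first and second derivatives at most $Y^{O(1)}$. At rational points, the map and its first derivatives can be computed to any number of bits in polynomial time.
\end{defin}

Let $\delta=Y^{-C_0}$, where the constant $C_0$ is chosen after all the exponents above. For a tame function $F$ put
$$
\ket F=\delta^{k/2}\sum_{(z,y)\in\BZ^a\times\delta\BZ^k}F(z,y)\ket{z,y}.
$$
We call a quantity \emph{negligible} if it is at most $Y^{O(1)}\delta^{1/6}$, with an exponent independent of $C_0$. We take $C_0$ so large that every negligible quantity below is at most $1/Y$.

In a ball of radius $\rho\geq1$, the $t$-neighbourhood of a hypersurface of bounded degree has volume $O(t\rho^{k-1})$ for $t\leq1$ (\cite{Won}). Hence the grid points of the support within $\delta^{1/3}$ of the walls, each counted with weight $\delta^k$, have total weight at most $Y^{O(1)}\delta^{1/3}$. Comparing Riemann sums with integrals, we get for tame $F$ and $F'$
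\begin{equation}\label{eq:riemann}
\big\langle\ket F,\ket{F'}\big\rangle=\langle F,F'\rangle+O(Y^{O(1)}\delta^{1/3}).
\end{equation}

\subsection{Changes of variables}

A measure preserving map need not be close to a bijection of the grid. We get around this with an auxiliary register.

\begin{lem}\label{lem:change}
Let $\phi:\Omega\to\Omega'$ be a measure preserving bijection such that $\phi$ and $\phi^{-1}$ are tame. There is a circuit of size $T^{O(1)}$ with the following property. If $F$ is supported on $\Omega$, and both $F$ and $F\circ\phi^{-1}$ are tame, then it sends $\ket F$ to $\ket{F\circ\phi^{-1}}$ up to a negligible error.
\end{lem}

\begin{proof}
Call a grid point of $\Omega$ exceptional if it, or its image, lies within $\delta^{1/3}$ of one of the walls involved. Points of the first kind have total weight at most $Y^{O(1)}\delta^{1/3}$. For the remaining exceptional points, $\phi$ maps the whole grid cell into the $2\delta^{1/3}$-neighbourhood of the walls. Since $\phi$ preserves measure, they satisfy the same bound.

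Prepare the uniform superposition $\ket{\square}$ over the grid points $u$ of the cube $[-\delta^{1/2},\delta^{1/2}]^k$. Let $[\,\cdot\,]$ denote a computed grid approximation with error $O(\delta)$, and omit the integer variables from the notation. Apply the permutations
$$
(y,u)\longmapsto(y,y')\longmapsto(u',y'),\qquad y'=[\phi(y)]+u,\quad u'=y-[\phi^{-1}(y')].
$$
In the first step we also compute the new integer variables, and in the second we use $\phi^{-1}$ to erase the old ones. If $y$ is not exceptional, the erasure succeeds, and Taylor's formula gives
$$
u'=-Ju+O(Y^{O(1)}\delta),
$$
where $J$ is the Jacobian matrix of $\phi^{-1}$ at $y'$.

We have $\det J=\pm1$. By Gaussian elimination with pivoting, we can compute from $y'$ a signed permutation matrix and $O(1)$ elementary shears, with entries at most $Y^{O(1)}$, whose product is within $\delta$ of $-J^{-1}$. A shear with its increment rounded is a permutation of the grid. Applying these permutations to $u'$ gives $u''=u+O(Y^{O(1)}\delta)$. So $u''$ lies in the cube, except for a proportion at most $Y^{O(1)}\delta^{1/2}$ of the $u$. Moreover $F(\phi^{-1}(y'))=F(y)+O(Y^{O(1)}\delta^{1/2})$.

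Thus the inner product of the output with $\ket{F\circ\phi^{-1}}\otimes\ket\square$ is $\|F\|^2+O(Y^{O(1)}\delta^{1/3})$. By \eqref{eq:riemann}, the same estimate holds for the squared norm of each of these two vectors. Their distance is therefore negligible. Finally we undo the preparation of $\ket\square$.
\end{proof}

\subsection{Preparation of the cusp form}

\begin{pro}\label{pro:circuit}
There is a circuit of size $T^{O(1)}$ that produces $\alpha\CV^{-1/2}\ket{F_n^\flat}$ up to a negligible error, where $\alpha>0$ is at least $T^{-O(1)}$ and does not depend on $d$. Here we assume $T\geq\log(3M)$. The circuit uses $M$, $d$, $T$ and the oracle, but not $N$.
\end{pro}

\begin{proof}
We begin with $F_1^\flat$, using quantum rejection sampling (\cite{ORR}). The function $F_1^\flat(b;m)$ vanishes unless $|m|\asymp X$. For each $m$ it is supported on an explicit box $\Omega_m$ of matrices $b$, of volume $\asymp Y^{-n}\prod_ia_i^{-i}$. By \eqref{eq:powers},
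\begin{equation}\label{eq:flat}
|F_1^\flat(b;m)|^2\,\vol(\Omega_m)\ll\CV\,T^{2C_1}/|m|.
\end{equation}
To compute $A^\flat(m)$, we factor the $m_j$, query the oracle at their prime factors not dividing $M$, and evaluate Schur functions by the Jacobi--Trudi formula. A precision of $T^{O(1)}$ bits suffices. So $F_1^\flat$ can be computed in time $T^{O(1)}$.

Choose $h=O(T)$ such that $m_j<2^h$ on the support. The numbers $\omega(i)=2^{-\lfloor\log_2i\rfloor}/h$, for $1\leq i<2^h$, form a probability distribution with $\omega(i)\geq1/(hi)$. Prepare $\sum_m\prod_j\omega(m_j)^{1/2}\ket m$, and then the uniform superposition over the grid points $b$ of $\Omega_m$. Let $\vol'(\Omega_m)\asymp\vol(\Omega_m)$ be the total weight of these points. Rotate a flag qubit so that its amplitude on $\ket0$ is
$$
\alpha\CV^{-1/2}F_1^\flat(b;m)\,\vol'(\Omega_m)^{1/2}\prod_j\omega(m_j)^{-1/2},
$$
and erase the intermediate results. Since $\prod_jm_j\leq|m|$, the bound \eqref{eq:flat} shows that this amplitude has absolute value at most one for $\alpha=cT^{-C_1-n}$. We have produced $\alpha\CV^{-1/2}\ket{F_1^\flat}$.

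Next we check tameness. On the support of $F_1^\flat$, the matrices $b$ and $b^{-1}$ have entries at most $Y^{O(1)}$. Bounds of this shape are preserved by Minkowski reduction and by multiplication by $u(x)$ with $x\in[0,1)^j$. The number $\Delta$ at step $j$ is $|b_{j+1,j+1}|\geq Y^{-O(1)}$. So at every stage of Proposition \ref{pro:recursion}, all the matrices $\gamma$ and all the integer variables are at most $Y^{O(1)}$. Each function that occurs is a sum of $Y^{O(1)}$ smooth terms with derivatives at most $Y^{O(1)}$, cut off by inequalities of bounded degree, and so it is tame. The maps (1) and (3), restricted to regions defined by such bounds, are given by rational functions of bounded degree on $Y^{O(1)}$ pieces, and so are their inverses. They are computed by Minkowski reduction, the Euclidean algorithm and taking fractional parts. Hence Lemma \ref{lem:change} applies to them.

It remains to implement (2). At a grid point, $\Delta/\delta$ is an integer, and it exceeds $2\|\xi\|_\infty$ on the support when $C_0$ is large. The Fourier transform on $(\BZ/(\Delta/\delta)\BZ)^j$, applied to the register $\xi$, sends $\sum_\xi F(g,\xi)\ket\xi$ to
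$$
\delta^{j/2}\sum_{z\in\delta\BZ^j\cap[0,\Delta)^j}\Delta^{-j/2}\sum_\xi F(g,\xi)\psi_\infty(\xi z/\Delta)\,\ket z.
$$
This is exactly the sampled form of (2). After $n-1$ rounds we reach $F_n^\flat$.
\end{proof}

\section{Calculation of the conductor}\label{sec:conductor}

In this section we prove Theorem \ref{thm:conductor}. We first describe an ideal probability distribution on $(\BQ/\BZ)^n$ which determines $N$, and then show how to sample from it.

\subsection{The hidden period}

Let $\CD$ be the set of reduced $g\in\GL_n(\BR)$ with $1/X\leq|\det g|\leq2/X$. Let $\nu$ be the probability measure on $\CD$ proportional to $|\det g|^{-1}\ud g$. By homogeneity, $\ud\nu=cX^{n-1}|\det g|^{-1}\ud g$ with $c$ independent of $X$.

Let $\vphi=\vphi_d$. For $g\in\CD$, define a function $f_g$ on $\wh\BZ^n$ by
$$
f_g(\ee_nk)=\vphi(gk^{-1}),\qquad k\in K,
$$
and by $f_g(\xi)=0$ if $\xi$ is not primitive. By Proposition \ref{pro:forms}(1), this is well defined, and on primitive vectors $f_g(\xi)$ depends only on $\xi$ modulo $N_1$. By automorphy,
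\begin{equation}\label{eq:automorphy}
\vphi(\gamma g)=f_g(\ee_n\gamma),\qquad\gamma\in\GL_n(\BZ).
\end{equation}
We give $\wh\BZ^n$ its probability measure. The primitive vectors have measure $1/\zeta(n)$, so $\int\|f_g\|^2\ud\nu=\|\vphi\|^2/\zeta(n)$. Hence
$$
\Pr(\theta)=\frac{\zeta(n)}{\|\vphi\|^2}\int_\CD|\wh f_g(\theta)|^2\ud\nu(g),\qquad\theta\in(\BQ/\BZ)^n,
$$
is a probability distribution. Let $E_D$ denote averaging over cosets of $D\wh\BZ^n$, and put $c_D=\prod_{p\nmid D}(1-p^{-n})$. Note that $c_D\geq1/\zeta(2)$.

\begin{pro}\label{pro:period}
For every $D\geq1$ and $k\in K$ we have
\begin{equation}\label{eq:ED}
E_Df_g(\ee_nk)=c_D\,(\Pi_D\vphi)(gk^{-1}),
\end{equation}
and $E_Df_g$ vanishes on the classes that are not primitive modulo $D$. Consequently
$$
\Pr(D\theta=0)=c_D\,\|\Pi_D\vphi\|^2/\|\vphi\|^2.
$$
For $\vphi=\vphi_1$, the order of $\theta$ is almost surely a multiple of $N$, and it equals $N$ with probability $c_N\kappa$.
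\end{pro}

\begin{proof}
The primitive vectors form a proportion $c_D$ of the coset $\ee_nk+D\wh\BZ^n$. They are the vectors $\ee_nk'k$ with $k'\in K_1(D)$, and Haar measure on $K_1(D)$ induces the uniform measure on them. Averaging $\vphi(gk^{-1}k'^{-1})$ over $k'$ gives \eqref{eq:ED}.

The classes that are primitive modulo $D$ have total measure $1/(c_D\zeta(n))$. Therefore $\int\|E_Df_g\|^2\ud\nu=c_D\|\Pi_D\vphi\|^2/\zeta(n)$. On the other hand, $\|E_Df_g\|^2=\sum_{D\theta=0}|\wh f_g(\theta)|^2$. This proves the second formula. The last assertion follows from Proposition \ref{pro:forms}, which gives $\|\Pi_N\vphi_1\|^2=\kappa\|\vphi_1\|^2$.
\end{proof}

\subsection{Passage to boxes}

Let $S$ be a large integer, which will control the accuracy. From now on we take
$$
T=\lceil(S\CL)^4\rceil,\qquad N_2=N_1\cdot S!.
$$
Then $\log N_2\ll T^{1/2}$, so $N_2$ is smaller than any fixed positive power of $Y$ once $S$ is large. By Proposition \ref{pro:forms}(3), we also have $1/T\ll\|\vphi_1\|/S$.

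Let $f_g^\sharp$ be the function of period $N_2$ that agrees with $f_g$ on primitive vectors and vanishes on the classes that are not primitive modulo $N_2$. By a \emph{box} in $\BZ^n$ we mean a product of intervals, equipped with the uniform probability measure.

\begin{lem}\label{lem:sieve}
We have $\|f_g-f_g^\sharp\|\ll S^{-1/2}\|f_g\|$ in $L^2(\wh\BZ^n)$. The same bound holds for the $L^2$-norm of $f_g-f_g^\sharp$ on any box with sides $\gg Y$ that lies in a ball of radius $Y^{O(1)}$.
\end{lem}

\begin{proof}
The function $f_g$ is obtained from $f_g^\sharp$ by setting it equal to zero at the vectors divisible by a prime $p\nmid N_2$. Such primes exceed $S$. In a box, all classes modulo $N_2$ have comparable measure. So it is enough to show that these vectors form a proportion $O(1/S)$ of each class.

In $\wh\BZ^n$ the proportion is at most $\sum_{p>S}p^{-2}$. In a box, each coordinate takes at least $Y^{1/2}$ values in the given class. A prime $p\leq Y^{1/2}$ thus contributes at most $4/p^2$. The vectors with $\xi_2=0$ contribute at most $Y^{-1/2}$. A nonzero $\xi_2$ has $O(1)$ prime factors above $Y^{1/2}$, and each of them divides a proportion at most $2Y^{-1/2}$ of the values of $\xi_1$.
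\end{proof}

Let $\CD_0$ be the set of $g\in\CD$ with $\|g_n\|\leq Y\|g_1\|$. By Lemma \ref{lem:cusp},
\begin{equation}\label{eq:tail}
\int_{\CD\setminus\CD_0}\|f_g\|^2\ud\nu\ll\|\vphi\|^2/S.
\end{equation}
For $g\in\CD_0$ we have $\|g_1\|\ll X^{-1/n}=Y^{-4}$, and hence $\|g_i\|\ll Y^{-3}$ for all $i$. The parallelepiped
$$
B_g=\{\xi\in\BR^n\mid\|\xi g-\ee_n\|_\infty\leq1/Y\}
$$
contains the product of intervals with centre $\ee_ng^{-1}$ and half-lengths $1/(nY\|g_i\|)\gg Y^2$. For an integer $1\leq\ell\leq Y$, let $I_g$ be the box of all $q\in\BZ^n$ such that $\ell q+[0,\ell)^n$ lies in this product. Its sides are $\gg Y$, and
\begin{equation}\label{eq:boxsize}
\ell^n\,\#I_g\asymp Y^{-n}/|\det g|.
\end{equation}

Give the set of triples $(g,q,r)$, with $g\in\CD_0$, $q\in I_g$ and $r\in\{0,\ldots,\ell-1\}^n$, the measure for which $g$ is distributed according to $\nu$, and $q$ and $r$ are uniform. When a space carries a measure with a density, we understand that a function is multiplied by the square root of the density before it is sampled.

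\begin{pro}\label{pro:boxes}
For each $1\leq\ell\leq Y$, a circuit of size $T^{O(1)}$ produces $\alpha'\ket G$ up to a negligible error, where $G$ is tame and
$$
\|G(g,q,r)-f_g(\ell q+r)\|\ll\|\vphi_1\|/S.
$$
Here $\alpha'$ is a positive constant multiple of $\alpha$.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:change} to the output of Proposition \ref{pro:circuit} and to the map $\gamma g\mapsto(g,\ee_n\gamma)$, where $g$ is reduced and $\gamma\in\GL_n(\BZ)$. By \eqref{eq:automorphy}, this map carries $\vphi\chi$ to the function $f_g(\xi)\mathbf 1_{B_g}(\xi)$ on $\CD\times\BZ^n$.

Write $\xi=\ell q+r$, and keep only the terms with $g\in\CD_0$ and $q\in I_g$. By rotating a flag qubit, multiply the amplitude by
$$
\big(cY^{-n}|\det g|^{-1}/(\ell^n\,\#I_g)\big)^{1/2}.
$$
By \eqref{eq:boxsize}, this is at most one for small $c$. Its product with $\CV^{-1/2}$ is a constant multiple of the square root of the density of our measure. These operations preserve tameness and do not increase norms. So Proposition \ref{pro:approx} gives an error $O(1/T)$, which is $O(\|\vphi_1\|/S)$.
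\end{proof}

\subsection{Proof of Theorem \ref{thm:conductor}}

Take $d=1$, $\ell=Y$ and $S=\lceil C\CL^2\rceil$ with $C$ large. One \emph{sample} is obtained as follows.
\begin{enumerate}
\item Run the circuit of Proposition \ref{pro:boxes} until it succeeds. Each attempt does so with probability $\asymp\alpha'^2\|\vphi_1\|^2\geq T^{-O(1)}$.
\item Apply the Fourier transform on $(\BZ/Y\BZ)^n$ to the register $r$, and measure it, obtaining $z$.
\item Use continued fractions to find $\theta\in(\BQ/\BZ)^n$ whose coordinates have denominators at most $Y^{1/4}$ and lie within $Y^{-2/3}$ of those of $z/Y$. There is at most one such $\theta$. Return its order, or $\infty$ if there is none.
\end{enumerate}

We claim that the distribution of $\theta$ is within $O(S^{-1/2})$ of $\Pr$ in total variation. By Proposition \ref{pro:boxes} and Lemma \ref{lem:sieve}, we may replace $G$ by $f_g^\sharp(Yq+r)$, at the cost of an error $O(S^{-1/2}\|\vphi_1\|)$ in norm.

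Fix $g$ and $q$. As a function of $r$, this is a sum of at most $N_2^n$ exponentials, with frequencies $\theta\in(N_2^{-1}\BZ/\BZ)^n$ and with coefficients of absolute value $|\wh{f_g^\sharp}(\theta)|$. The discrete Fourier transform of such an exponential has all but $O(Y^{-1/3})$ of its squared norm on the points $z$ with $\|z/Y-\theta\|_\infty\leq Y^{-2/3}$. These sets of points are disjoint, because $N_2\leq Y^{1/4}$. Cutting each transform down to its own set changes the sum by $O(N_2^{n/2}Y^{-1/6}\|f_g\|)$, by the Cauchy--Schwarz inequality.

So the squared amplitude of the outcome $\theta$ is $|\wh{f_g^\sharp}(\theta)|^2$, with a total error $O(S^{-1/2}\|f_g\|^2)$ over all outcomes. By Lemma \ref{lem:sieve} and Parseval's identity, we may replace $f_g^\sharp$ by $f_g$ with an error of the same size. Integrating over $q$ and $g$ and using \eqref{eq:tail}, we obtain the claim. This also confirms that $\|G\|\asymp\|\vphi_1\|$, as used in step (1).

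Now take $\lceil C'\CL\rceil$ samples and output the smallest. Under the ideal distribution, Proposition \ref{pro:period} shows that every sample is a multiple of $N$, and equals $N$ with probability $c_N\kappa\gg1/\CL$. So for large $C'$ the output is $N$ with probability at least $9/10$. The true distribution of all the samples differs from the ideal one by $O(C'\CL S^{-1/2})$, which is at most $1/10$ when $C$ is large in terms of $C'$. The expected running time is $T^{O(1)}=\CL^{O(1)}$. Stopping after ten times this bound leaves a success probability of at least $7/10$. \qed

\section{Bad Euler factors and the root number}\label{sec:root}

In this section we prove Theorems \ref{thm:euler} and \ref{thm:root}. By Theorem \ref{thm:conductor} and a majority vote, we may assume that $N$ is known.

\subsection{Projection to the newform}

Take $\ell=N$ in Proposition \ref{pro:boxes}. Apply to the register $q$ the inverse of the circuit that prepares the uniform superposition on $I_g$, and require the result to be zero. This produces $\alpha'\ket{H_d}$, up to a negligible error, where $H_d(g,r)$ is the average of $G(g,q,r)$ over $q\in I_g$. We regard $H_d$ as a tame function on $\CD\times(\BZ/N\BZ)^n$.

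\begin{lem}\label{lem:projection}
Let $\Phi$ be the function on $\CD\times(\BZ/N\BZ)^n$ which equals $\vphi^\new(\gamma g)$ at $(g,\ee_n\gamma)$ for $\gamma\in\GL_n(\BZ)$, and vanishes on the classes that are not primitive. Then
$$
\big\|H_d-c_N\kappa\,d^{-1}\overline{\lambda(d)}\,\Phi\big\|\ll S^{-1/2}\|\vphi_1\|,\qquad\|c_N\kappa\Phi\|^2=\frac{c_N}{\zeta(n)}\,\kappa\,\|\vphi_1\|^2.
$$
\end{lem}

\begin{proof}
Averaging over $q$ does not increase norms, and $\|\vphi_d\|\leq\|\vphi_1\|$. By Proposition \ref{pro:boxes} and Lemma \ref{lem:sieve}, we may therefore replace $G$ by $f_g^\sharp(Nq+r)$. The box $I_g$ is equidistributed modulo $N_2$ with relative error $O(N_2/Y)$. So the average over $q$ differs from $E_Nf_g^\sharp$ by $O(N_2Y^{-1}\|f_g\|)$ in norm. By Lemma \ref{lem:sieve} again and by \eqref{eq:tail}, $H_d$ is within $O(S^{-1/2}\|\vphi_1\|)$ of $E_Nf_g(r)$. The first formula now follows from \eqref{eq:ED} and Proposition \ref{pro:forms}(2). The second holds because the primitive classes have measure $1/(c_N\zeta(n))$ and $\kappa\|\vphi^\new\|^2=\|\vphi_1\|^2$.
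\end{proof}

Put $\Theta=\|c_N\kappa\Phi\|^2$. Then $\|\vphi_1\|^2/\CL\ll\Theta\leq\|\vphi_1\|^2$. Since $\alpha'\geq T^{-O(1)}$ and $\|\vphi_1\|^2\gg1/\CL$, Hadamard tests and \eqref{eq:riemann} give the inner products below, multiplied by the positive number $\alpha'^2$, to within $\alpha'^2S^{-1/2}\|\vphi_1\|^2$ in time $T^{O(1)}$.

\subsection{Proof of Theorem \ref{thm:euler}}

Let $d=p^k$ with $0\leq k\leq n$. By Lemma \ref{lem:projection},
$$
\langle H_1,H_d\rangle=\Theta\,\big(d^{-1}\lambda(d)+O(\CL S^{-1/2})\big).
$$
Take $S=\lceil C(\CL p^n/\eta)^2\rceil$. Dividing the estimate for $d=p^k$ by the estimate for $d=1$, we obtain $\lambda(p^k)$ with error $O(C^{-1/2}\eta)$. The polynomial $\prod_i(1-\alpha_i(p)x)$ is the inverse of $\sum_k\lambda(p^k)x^k$ modulo $x^{n+1}$. Its coefficients are fixed polynomials in the bounded numbers $\lambda(p),\ldots,\lambda(p^n)$, so they are found to within $\eta$ when $C$ is large. \qed

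\subsection{Proof of Theorem \ref{thm:root}}

The map $(g,\ee_n\gamma)\mapsto\gamma g$ identifies the pairs consisting of $g\in\CD$ and a primitive class modulo $N$ with the quotient
$$
\Gamma_1(N)\backslash\{h\in\GL_n(\BR)\mid1/X\leq|\det h|\leq2/X\}.
$$
So $\sigma$ acts on these pairs. It preserves Lebesgue measure, and also the density of $\nu$, which depends only on $|\det g|$. The function $H_1$ is supported on such pairs, because $G$ vanishes unless $Nq+r$ is primitive.

To compute $\sigma$, we lift the primitive class to a matrix $\gamma\in\GL_n(\BZ)$ with entries at most $N^{O(1)}$, form $\sigma(\gamma g)$, and reduce it. For $g\in\CD_0$, all the matrices involved and their inverses have entries at most $Y^{O(1)}$. Hence the restriction of $\sigma$ to these pairs is given on $Y^{O(1)}$ semialgebraic pieces by algebraic functions of bounded degree. This restriction, its inverse and the function $H_1\circ\sigma$ are therefore tame. By Lemma \ref{lem:change}, we can produce $\alpha'\ket{H_1\circ\sigma}$.

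Let $H_1'$ be the function constructed in the same way as $H_1$, but from the bump vector $W'_\infty$. Conjugating every gate in its circuit, we produce a positive multiple of $\ket{\overline{H_1'}}$. By Lemma \ref{lem:projection} and Proposition \ref{pro:pairing},
$$
\big\langle H_1\circ\sigma,\overline{H_1'}\big\rangle=\Theta\,\big(\veps_{\rm fin}^{\,n-1}\beta+O(\CL S^{-1/2})\big).
$$
Take $S=\lceil C(\CL/\eta)^2\rceil$. Since $\Theta>0$ and $\beta\neq0$, the argument of our estimate gives the argument of $\veps_{\rm fin}^{\,n-1}\beta$ to within $\eta/2$ when $C$ is large. Finally,
$$
\veps(\pi)=\veps(\tfrac12,\pi_\infty,\psi_\infty)\,\veps_{\rm fin}.
$$
The numbers $\beta$ and $\veps(\frac12,\pi_\infty,\psi_\infty)$ depend only on $\pi_\infty$. As $\eta$ is fixed, sufficiently good approximations to them are constants of the algorithm. \qed

\subsection{Further questions}

We close with three limitations of the method, which we have not been able to remove.

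First, when $n\geq3$ and $\pi$ is not self-dual, Theorem \ref{thm:root} determines $\veps(\pi)$ only up to an $(n-1)$-st root of unity. The isobaric sum $\pi\boxplus1$ has the same root number, and a version of our argument for the corresponding Eisenstein series on $\GL_{n+1}$ should give $\veps(\pi)^n$.

Second, the cost in Theorem \ref{thm:euler} is polynomial in $p$ and not in $\log p$. The Euler factor at $p$ accounts for only a proportion $O(1/p)$ of the squared norm of the newform, so large bad primes seem to require another idea.

Third, the polynomial bound in general degree rests on \eqref{eq:ram} and on a lower bound for $\mathfrak r(\pi)$. The former enters the search for the conductor only through \eqref{eq:moments} and the bound for $\kappa$, and it may be possible to replace it by an estimate on average. The latter is tied to the existence of exceptional zeros of $L(s,\pi\times\wt\pi)$.

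\end{document}
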